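\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorem*}{Theorem}

\newcommand{\K}{\mathbf{K}}
\newcommand{\ce}{\mathfrak{C}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\lea}{\le_{\K}}
\newcommand{\gtp}{\mathbf{tp}}
\newcommand{\gS}{\mathbf{S}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\dnf}{\mathrel{\ooalign{\hidewidth$\vert$\hidewidth\cr\raisebox{-.7ex}{$\smile$}\cr}}}

\title{Simple independence relations and the tree property: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

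\begin{document}

\maketitle

{\let\thefootnote\relax\footnote{AMS Subject Classification: Primary 03C48. Secondary: 03C45.}}

\begin{abstract}
We give a short proof of the following statement about abstract elementary classes (AECs).

\begin{theorem*}
An AEC with a monster model and a simple independence relation does not have the tree property.
\end{theorem*}

Grossberg and Mazari-Armida proved this for the $2$-tree property, and for the full tree property when the relation has the $(<\aleph_0)$-witness property for singletons. Our argument covers both cases at once and needs no witness property. It applies type-amalgamation a single time, to enlarge a finite set that was chosen to be maximal.
\end{abstract}

\tableofcontents

\section{Introduction}

Shelah \cite{sh93} singled out the \emph{simple} first-order theories as those that omit the tree property. Kim and Pillay \cite[4.2]{kipi} later showed that they are exactly the theories carrying an independence relation with a short list of properties, the central ones being local character and type-amalgamation. The first-order arguments use compactness and indiscernible sequences, tools that are not generally available in \emph{abstract elementary classes} (AECs).

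Grossberg and Mazari-Armida \cite{gm} brought both notions to AECs. They defined simple independence relations axiomatically, and they defined a tree property in which Galois-types over small sets take the place of formulas. Their main theorem connects the two.

\medskip
\noindent\textbf{Theorem} (\cite[5.14, 6.3]{gm})\textbf{.} Suppose that $\K$ is an AEC with a monster model and a simple independence relation $\dnf$.
\begin{enumerate}
\item The $2$-tree property fails in $\K$.
\item If $\dnf$ has the $(<\aleph_0)$-witness property for singletons, the tree property fails in $\K$.
\end{enumerate}
\medskip

Their proof counts types. Fodor's lemma and several refinements of a large family of types produce an independent sequence, along which the types are amalgamated. For (1) the amalgamation runs for $\omega$ steps. For (2) it runs transfinitely, with a coherent system of automorphisms and with the witness property at limit stages. This bounds a counting function $NT$, and K\"onig's lemma at a suitable beth number shows that a tree has too many branches for the bound.

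The purpose of this paper is to give a direct proof, which also yields more. Below, $\theta\geq\LS(\K)$ is any cardinal witnessing local character for sets of size at most $\LS(\K)$.

\medskip
\noindent\textbf{Theorem \ref{main}.} If $\K$ has a monster model and a simple independence relation, then for every $k<\omega$ there is no tree witnessing the $k$-tree property with height $\theta^+$ and branching $(2^\theta)^+$.
\medskip

Both (1) and (2) follow, and the witness property in (2) turns out to be superfluous. This is the statement wished for in \cite[5.15]{gm}; as far as we know it is new.

The proof has two steps. First, some member of any large $k$-contradictory family of types forks over a small extension of a given small model. To see this, we attach to each type $q$ over a small model a maximal set of members of the family that have a common independent realization satisfying $q$. These sets are finite. We close a model under them and take a member that was never used. If it did not fork, type-amalgamation would add it to one of the maximal sets. Second, choosing such a member at every level of a tree gives a branch that violates local character. No independent sequence is built, no limit of types is taken, and branches are not counted. The symmetry, transitivity and existence axioms play no part.

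Several ingredients have precedents. The two-step outline is the first-order one: independence implies non-dividing \cite[proof of 4.2]{kipi}, and a tree gives a long dividing chain \cite{sh93}. The use of local character and type-amalgamation on a family of $(2^\theta)^+$ types goes back to a chain condition of Shelah. See \cite[4.9]{gil}, \cite{les} and \cite{cas03} for first-order versions, and \cite[5.11]{gm}, the closest predecessor of our Lemma \ref{key}, for AECs. Kamsma \cite{kam,kam2} proved Kim--Pillay theorems without compactness; he works with independent sequences, assumes a union axiom akin to the witness property, and does not treat the tree property. Closing off a small structure and then examining a point outside it is familiar from elementary-submodel proofs of the $\Delta$-system lemma and the Erd\H{o}s--Rado theorem. What we add is the use of maximal sets in place of independent sequences.

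Section 2 collects the definitions. Section 3 contains the whole proof of the theorem. Section 4, which the theorem does not depend on, shows that the same idea recovers the bounds on $NT$ obtained in \cite{gm} for simple independence relations. Section 5 lists two questions.

\section{Preliminaries}

We use only the first facts about AECs, for which see \cite{bal}. No result of \cite{gm} is used.

\begin{hypothesis}
$\K$ is an AEC with amalgamation, joint embedding and no maximal models, and $\ce$ is its monster model.
\end{hypothesis}

\subsection{Basic concepts}
All sets lie in $\ce$ and are small compared with it, and a \emph{model} is such an $M\lea\ce$. By coherence, inclusion between models is the same as $\lea$. The union of an increasing chain of models is a model. Every $\K$-embedding of a model into $\ce$ extends to an automorphism of $\ce$.

We write $c\equiv_A d$ if an automorphism of $\ce$ fixing $A$ pointwise sends $c$ to $d$. The class of $c$ is its \emph{Galois-type} $\gtp(c/A)$. A \emph{type} is a Galois-type of a single element, and $\gS(N)$ is the set of types over $N$. If $\|N\|\leq\theta$ and $\theta\geq\LS(\K)$, then $|\gS(N)|\leq 2^\theta$. Indeed, each type is realized in an extension of $N$ of size at most $\theta$, and up to isomorphism over $N$ there are at most $2^\theta$ such extensions.

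A family of types is \emph{consistent} if one element realizes all its members. An indexed family is \emph{$k$-contradictory} if no subfamily with $k$ distinct indices is consistent.

\begin{defin}[{\cite[3.5]{gm}}]
Let $\mu,\lambda\geq\LS(\K)$ and $k<\omega$. The \emph{$(\mu,\lambda,k)$-tree property} holds in $\K$ if there are types $p_\eta$ over sets $B_\eta$ with $|B_\eta|<\LS(\K)$, for $\eta\in{}^{<\mu}\lambda$, such that:
\begin{enumerate}
\item $(p_{\nu\rest i}: i<\mu)$ is consistent for each $\nu\in{}^\mu\lambda$;
\item $(p_{\eta^\frown\alpha}:\alpha<\lambda)$ is $k$-contradictory for each $\eta\in{}^{<\mu}\lambda$.
\end{enumerate}
The \emph{$k$-tree property} means that this holds for all $\mu,\lambda\geq\LS(\K)$. The \emph{tree property} means that the $k$-tree property holds for some $k<\omega$.
\end{defin}

\subsection{Simple independence relations}
We state the axioms in terms of realizations of types.

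\begin{defin}[{\cite[2.9, 5.1]{gm}}]
A \emph{simple independence relation} is a relation $A\dnf_N B$, between sets $A,B$ and models $N$, with the following properties.
\begin{enumerate}
\item (Invariance) It is preserved by automorphisms of $\ce$.
\item (Monotonicity) It is preserved when $A$ or $B$ is replaced by a subset.
\item (Normality) $A\dnf_N B$ if and only if $A\cup N\dnf_N B\cup N$.
\item (Base monotonicity) If $A\dnf_N B$ and $N\lea N'\subseteq B$, then $A\dnf_{N'}B$.
\item (Existence) For $N\lea N'$ and a tuple $c$, there is $c'\equiv_N c$ with $c'\dnf_N N'$.
\item (Transitivity) If $N\lea N'$, $A\dnf_N N'$ and $A\dnf_{N'}B$, then $A\dnf_N B$.
\item (Symmetry) $A\dnf_N B$ if and only if $B\dnf_N A$.
\item (Type-amalgamation) Let $N\subseteq A,B\subseteq N^*$, where $N^*$ is a model, and let $A\dnf_N B$. If $c\equiv_N d$ are tuples with $c\dnf_N A$ and $d\dnf_N B$, then some $e$ satisfies $e\equiv_A c$, $e\equiv_B d$ and $e\dnf_N N^*$.
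\item (Uniform local character) There are cardinals $\kappa_0\geq\aleph_0$ and $\ell$ such that for every set $A$ and model $P$, some $N\lea P$ with $\|N\|\leq\kappa_0+|A|^{<\ell}$ satisfies $A\dnf_N P$.
\end{enumerate}
\end{defin}

\begin{nota}
From now on $\dnf$ is a simple independence relation. Fix $\theta\geq\LS(\K)$ such that in \textup{(9)} one can take $\|N\|\leq\theta$ whenever $|A|\leq\LS(\K)$; for instance, $\theta=\LS(\K)+\kappa_0+\LS(\K)^{<\ell}$. A model is \emph{small} if its size is at most $\theta$.
\end{nota}

We will use (8) and (9) in the following forms.
\begin{itemize}
\item[(TA)] If $A\dnf_N B$, $c\equiv_N d$, $c\dnf_N A$ and $d\dnf_N B$, then for any set $D$ there is $e$ with $e\equiv_{N\cup A}c$, $e\equiv_{N\cup B}d$ and $e\dnf_N D$.
\item[(LC)] If $|A|\leq\LS(\K)$, $M\lea P$ and $M$ is small, then there is a small $N$ with $M\lea N\lea P$ and $A\dnf_N P$.
\end{itemize}
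For (TA), add $N$ to $A$ and $B$ by normality and monotonicity, and apply (8) with a model $N^*\supseteq N\cup A\cup B\cup D$. For (LC), enlarge the model given by (9) to a small submodel of $P$ containing $M$, and use base monotonicity. Taking $M=P=N$ in (LC) shows that $c\dnf_N N$ for every element $c$ and small $N$.

\section{Failure of the tree property}

In this section we prove the main theorem. Put $\lambda=(2^\theta)^+$. We first treat the successors of a single node.

\begin{lemma}\label{key}
Let $k<\omega$, and let $(p_\alpha:\alpha<\lambda)$ be a $k$-contradictory family, where $p_\alpha$ is a type over $B_\alpha$ and $|B_\alpha|\leq\LS(\K)$. For every small model $M$ there are $\alpha<\lambda$ and a small model $N\supseteq M$ such that no realization $d$ of $p_\alpha$ satisfies $d\dnf_N B_\alpha$.
\end{lemma}

\begin{proof}
For $F\subseteq\lambda$ write $B_F=\bigcup_{\beta\in F}B_\beta$. Given a small $N$ and $q\in\gS(N)$, call $F$ \emph{$q$-free} if some $c$ with $c\dnf_N B_F$ realizes $q$ and every $p_\beta$ with $\beta\in F$. The empty set is $q$-free, and every $q$-free set has fewer than $k$ elements. So we can fix a maximal $q$-free set $F_q$.

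For a model $P$, let $I(P)$ be the union of the sets $F_q$, as $q$ ranges over the types over small submodels of $P$. If $\|P\|\leq2^\theta$, then $|I(P)|\leq(2^\theta)^\theta\cdot2^\theta=2^\theta$. Hence there is an increasing continuous chain $(P_i:i\leq\theta^+)$ of models of size at most $2^\theta$ with $P_0=M$ and $B_{I(P_i)}\subseteq P_{i+1}$. Let $P=P_{\theta^+}$. Every small submodel of $P$ lies in some $P_i$ with $i<\theta^+$, so
\[ B_{I(P)}\subseteq P. \]

Pick $\alpha\in\lambda\setminus I(P)$. By (LC) there is a small $N$ with $M\lea N\lea P$ and $B_\alpha\dnf_N P$. We claim that $\alpha$ and $N$ are as required.

Suppose that $d$ realizes $p_\alpha$ and $d\dnf_N B_\alpha$. Let $q=\gtp(d/N)$ and $F=F_q$, and let $c$ witness that $F$ is $q$-free. Since $B_F\subseteq P$, we have
\[ B_\alpha\dnf_N B_F,\qquad d\equiv_N c,\qquad d\dnf_N B_\alpha,\qquad c\dnf_N B_F. \]
By (TA) there is $e$ with $e\equiv_{N\cup B_\alpha}d$, $e\equiv_{N\cup B_F}c$ and $e\dnf_N B_F\cup B_\alpha$. This $e$ witnesses that $F\cup\{\alpha\}$ is $q$-free. As $\alpha\notin F$, this contradicts the maximality of $F$.
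\end{proof}

We now apply the lemma along a branch.

\begin{theorem}\label{main}
For every $k<\omega$, the $(\theta^+,(2^\theta)^+,k)$-tree property fails in $\K$.
\end{theorem}

\begin{proof}
Suppose that $(p_\eta,B_\eta:\eta\in{}^{<\theta^+}\lambda)$ witnesses it. By recursion on $i<\theta^+$ we choose $\nu(i)<\lambda$ and small models $N_i$ such that:
\begin{enumerate}
\item $N_j\cup B_{\nu\rest(j+1)}\subseteq N_i$ for all $j<i$;
\item no realization $d$ of $p_{\nu\rest(i+1)}$ satisfies $d\dnf_{N_i}B_{\nu\rest(i+1)}$.
\end{enumerate}
At stage $i$, since $|i|\leq\theta$, some small model $M$ contains $N_j\cup B_{\nu\rest(j+1)}$ for all $j<i$. Lemma \ref{key}, applied to $M$ and the types at the successors of $\nu\rest i$, gives $\nu(i)$ and $N_i$.

Let $P=\bigcup_{i<\theta^+}N_i$, and let $d$ realize all the types along $\nu$. By (LC), $d\dnf_N P$ for some small $N\lea P$. This $N$ lies in some $N_i$, so $d\dnf_{N_i}P$ by base monotonicity. Since $B_{\nu\rest(i+1)}\subseteq P$, we get $d\dnf_{N_i}B_{\nu\rest(i+1)}$, contradicting (2).
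\end{proof}

\begin{cor}
An AEC with a monster model and a simple independence relation has neither the $2$-tree property nor the tree property.
\end{cor}

\begin{remark}
The proof used none of the axioms \textup{(5)}, \textup{(6)} and \textup{(7)}. It used local character only for sets of size at most $\LS(\K)$.
\end{remark}

\section{Bounds on the number of types}

The proof above bypasses the counting bounds of \cite{gm}. Since they are of interest in their own right, we show that the maximality argument gives them as well.

\begin{defin}[{\cite[2.11, 3.3, 7.1]{gm}}]\
\begin{enumerate}
\item For $\LS(\K)\leq\mu\leq\lambda$, $NT(\mu,\lambda,\kappa)$ is the supremum of $|\Gamma|$, where $\Gamma$ is a set of types over submodels of size at most $\mu$ of a single model of size $\lambda$, and $\Gamma$ has no consistent subset of size $\kappa$.
\item $\dnf$ has the \emph{$(<\aleph_0)$-witness property for singletons} if, for $N\lea Q$ and an element $c$, we have $c\dnf_N Q$ whenever $c\dnf_N A$ for all finite $A\subseteq Q$.
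\item $\dnf$ is \emph{supersimple} if for every limit ordinal $\delta$, increasing continuous chain of models $(Q_i:i\leq\delta)$ and element $c$, there is $i<\delta$ with $c\dnf_{Q_i}Q_\delta$.
\end{enumerate}
\end{defin}

\begin{theorem}[{\cite[5.12, 6.2, 7.6]{gm}}]\label{count}
Let $\LS(\K)+\kappa_0\leq\mu\leq\lambda$ and $\mu^{<\ell}=\mu$. Then
\[ NT(\mu,\lambda,\kappa)\leq\lambda^{\kappa_0}+2^\mu \]
in each of the following cases:
\begin{enumerate}
\item $\kappa=\aleph_0$;
\item $\kappa=(2^\mu)^+$, and $\dnf$ is supersimple or has the $(<\aleph_0)$-witness property for singletons.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that a model $M$ of size $\lambda$ and a set $\Gamma$ form a counterexample. For $p\in\Gamma$ choose a realization $d_p$ and $R_p\lea M$ of size at most $\kappa_0$ with $d_p\dnf_{R_p}M$. There are at most $\lambda^{\kappa_0}$ possible $R_p$. So after shrinking $\Gamma$ we may assume that they all equal one model $R$ and that $|\Gamma|>2^\mu$. In this proof, call $N$ \emph{small} if $R\lea N\lea M$ and $\|N\|\leq\mu$. By base monotonicity and monotonicity, $d_p\dnf_N\dom p$ for all $p\in\Gamma$ and all small $N$.

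For each small $N$ and $q\in\gS(N)$, fix a realization $c_q$ of $q$. A \emph{$q$-triple} $(F,Q,f)$ consists of $F\subseteq\Gamma$, a model $Q$ with $N\lea Q\lea M$, and a $\K$-embedding $f:Q\to\ce$ fixing $N$, such that:
\begin{itemize}
\item[(a)] $\dom p\subseteq Q$ and $c_q$ realizes $f(p)$, for each $p\in F$;
\item[(b)] $|F|+\|Q\|\leq2^\mu$ and $c_q\dnf_N f[Q]$.
\end{itemize}
Condition (a) makes $F$ consistent: if an automorphism $g$ extends $f$, then $g^{-1}(c_q)$ realizes all its members. Say that $(F',Q',f')$ is \emph{larger} than $(F,Q,f)$ if $F\subsetneq F'$ and $f\subseteq f'$.

Start from $(\emptyset,N,\mathrm{id})$ and pass to larger $q$-triples for as long as possible, taking unions at limit stages. Unions preserve (a). In case (1) there are no limit stages below $\kappa$. In case (2), unions at limit stages below $\kappa$ preserve (b), either by the witness property or by supersimplicity and transitivity. The process cannot run for $\kappa$ steps, since the union would give a consistent subset of $\Gamma$ of size $\kappa$. So it stops at a maximal $q$-triple $(F_q,Q_q,f_q)$.

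As in Lemma \ref{key}, a chain of length $\mu^+$ inside $M$ gives a model $P$ with $R\lea P\lea M$ and $\|P\|\leq2^\mu$ that contains $Q_q$ for every type $q$ over a small submodel of $P$. The corresponding sets $F_q$ cover at most $2^\mu$ members of $\Gamma$; pick $p\in\Gamma$ outside all of them. Since $\kappa_0+\mu^{<\ell}=\mu$, local character and base monotonicity give a small $N\lea P$ with $\dom p\dnf_N P$.

Let $q=\gtp(d_p/N)$, extend $f_q$ to an automorphism $g$, and put $c=g^{-1}(c_q)$. Then $c\equiv_N d_p$, $c\dnf_N Q_q$ and $\dom p\dnf_N Q_q$. Choose $Q'\lea M$ of size at most $2^\mu$ containing $Q_q\cup\dom p$. By (TA), some realization $e$ of $p$ satisfies $e\equiv_{Q_q}c$ and $e\dnf_N Q'$. Let $h$ be an automorphism fixing $Q_q$ pointwise with $h(e)=c$. Then $gh$ extends $f_q$ and sends $e$ to $c_q$. By invariance, $(F_q\cup\{p\},Q',gh\rest Q')$ is a $q$-triple. It is larger than the maximal one, a contradiction.
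\end{proof}

\section{Future work}

A locality assumption is no longer needed to rule out the tree property, but we still use one at the limit stages of Theorem \ref{count}.

\begin{question}
Does the bound $NT(\mu,\lambda,(2^\mu)^+)\leq\lambda^{\kappa_0}+2^\mu$ of Theorem \ref{count} hold for every simple independence relation?
\end{question}

Our argument says nothing about the converse of the main theorem, which was raised in \cite[8.3]{gm}.

\begin{question}
Must an AEC with a monster model that omits the tree property carry a simple independence relation?
\end{question}

\end{document}
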